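\documentclass[a4paper]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}

\title{Oriented cycles in higher representation-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herschend, Iyama and Oppermann asked whether the quiver of a $d$-hereditary algebra must be acyclic. We settle the representation-finite case of this question: for every $d\geq2$ there are $d$-representation-finite algebras whose quivers have oriented cycles. Infinitely many of them occur in the derived equivalence class of the $d$-th tensor power of a path algebra of type $\mathsf{A}_5$. The examples are obtained by mutating a graded quiver with potential, using the corresponding mutation of cluster-tilting objects to control the grading. For $d=2$ we give one of them by quiver and relations.
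\end{abstract}
\maketitle

\section{Introduction}

An algebra is $d$-representation-finite if it has global dimension at most $d$ and admits a $d$-cluster-tilting module \cite{IO}. For $d=1$ these are the path algebras of Dynkin quivers. Much of the theory of Dynkin quivers survives for larger $d$: there are analogues of APR tilting \cite{IO}, of the fractional Calabi--Yau property \cite{HI1}, and of self-injective preprojective algebras \cite{HI2}. Together with the $d$-representation-infinite algebras, they make up the $d$-hereditary algebras of Herschend--Iyama--Oppermann \cite{HIO}.

The quiver of a finite-dimensional hereditary algebra is acyclic, and it is asked in \cite[Question~5.9]{HIO} whether this remains true for $d$-hereditary algebras. The question matters in practice, since the transitivity theorems for higher APR tilts in \cite{IO,HI2} are proved under acyclicity hypotheses. Tomonaga \cite{T} recently answered it negatively on the representation-infinite side, by exhibiting a $2$-representation-tame algebra with a $2$-cycle. To our knowledge the representation-finite case has remained open, and we resolve it here in every dimension.

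\begin{mainthm}
Let $d\geq2$ and $\ell\geq3$, and let $H$ be the path algebra of a quiver of type $\mathsf{A}_{2\ell-1}$. Then there is an $\ell$-homogeneous $d$-representation-finite algebra, derived equivalent to $H^{\otimes d}$, whose Gabriel quiver has an oriented cycle. If $\ell=3$, there are infinitely many pairwise non-isomorphic such algebras.
\end{mainthm}

In particular, the dimension of a basic $d$-representation-finite algebra is not bounded in terms of its number of simple modules when $d\geq2$. The argument has three steps.

\begin{enumerate}[label=(\roman*)]
\item In Section~\ref{s:cuts}, we study how the degrees of cycles change when a self-injective graded quiver with potential is mutated symmetrically. We show that the least degree of a cycle cannot pass from positive to negative in a single step. Thus the first time it fails to be positive, we obtain a $2$-representation-finite algebra with an oriented cycle.
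\item In Section~\ref{s:cycles}, we give five mutations of the quiver with potential of $H\otimes H$ which produce a cycle of degree zero. This proves the first statement of the theorem.
\item In Section~\ref{s:example}, we carry out these mutations in full for $\ell=3$. This gives a presentation of a counterexample with $25$ simple modules, from which we derive the infinite family. In characteristic different from $2$, it also gives a counterexample with $14$ simple modules.
\end{enumerate}

Our method rests on the principle that, as long as no $2$-cycles appear, mutations of quivers, of potentials and of cluster-tilting objects all agree. This comes from Derksen--Weyman--Zelevinsky \cite{DWZ}, Buan--Iyama--Reiten--Smith \cite{BIRS} and Keller--Yang \cite{KY}. Pressland \cite{P} extends it to frozen Jacobian algebras and applies it to the Grassmannian cluster categories, whose quivers suggested our starting point. We use the graded form of the principle, due to Amiot--Oppermann \cite{AO}, together with Herschend--Iyama's description of $2$-representation-finite algebras by cuts \cite{HI2}. Two further debts should be recorded. The calculation in Section~\ref{s:cycles} exploits Amiot--Oppermann's observation that a graded quiver of type $\widetilde{\mathsf{A}}$ has a weight preserved by mutation \cite{AO2}. Also, Proposition~\ref{p:two-term} is close in spirit to Tomonaga's criterion for a single silting mutation to preserve global dimension \cite{T}.

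We work over an algebraically closed field $\KK$ of any characteristic, and write $\mathrm{D}=\Hom_\KK(-,\KK)$. Modules are taken on the side for which an arrow $u\to v$ gives a morphism $P_u\to P_v$ of indecomposable projectives. A \emph{cycle} is a closed oriented path of positive length, which may repeat vertices.

\section{Graded Jacobian algebras}
\label{s:graded}

This section collects the results we need from the literature, and introduces the quivers with potential to be mutated. For an algebra $\Lambda$ of finite global dimension, let $\Se$ be the Serre functor of $\Db(\Lambda)$, and put $\Se_d=\Se[-d]$.

\begin{defn}
\label{d:rf}
A finite-dimensional algebra $\Lambda$ is \emph{$d$-representation-finite} if it has global dimension at most $d$ and there is a module $M$ such that
\[\add M=\{X:\Ext^i_\Lambda(M,X)=0\text{ for }0<i<d\}=\{X:\Ext^i_\Lambda(X,M)=0\text{ for }0<i<d\}.\]
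In this case there are integers $\ell_v\geq1$ and a permutation $\sigma$ of the vertices such that $\Se P_v\cong\Se_d^{1-\ell_v}P_{\sigma v}$; see \cite{HI1}. We call $\Lambda$ \emph{$\ell$-homogeneous} if $\ell_v=\ell$ for all $v$.
\end{defn}

\begin{rem}
\label{r:ell}
If $\Lambda$ is $\ell$-homogeneous, then $\Se^\ell\Lambda\cong\Lambda[d(\ell-1)]$. So for any $X\in\Db(\Lambda)$, the cohomology of $\Se^nX$ stays within a bounded distance of degree $-nd(\ell-1)/\ell$. It follows that derived equivalent homogeneous $d$-representation-finite algebras have the same value of $\ell$.
\end{rem}

\begin{thm}[\cite{HI1}]
\label{t:tensor}
A quiver of type $\mathsf{A}_{2\ell-1}$ that is invariant under the reflection of the diagram has an $\ell$-homogeneous $1$-representation-finite path algebra. If $\Lambda_i$ is $\ell$-homogeneous and $d_i$-representation-finite for $i=1,2$, then $\Lambda_1\otimes\Lambda_2$ is $\ell$-homogeneous and $(d_1+d_2)$-representation-finite.
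\end{thm}

\begin{defn}
A \emph{graded quiver with potential} $(Q,W,\deg)$ consists of a finite quiver $Q$ without loops, a function $\deg\colon Q_1\to\ZZ$, and a potential $W$ whose terms are cycles of degree $1$ and length at least $3$. Its Jacobian algebra $J$ is the quotient of the complete path algebra by the closed ideal generated by the cyclic derivatives $\partial_\alpha W$. We call $W$ \emph{rigid} if $J/\overline{[J,J]}$ is spanned by the vertex idempotents, and \emph{self-injective} if $J$ is finite-dimensional and self-injective.

The \emph{shift} of $\deg$ by a function $h\colon Q_0\to\ZZ$ gives each arrow $\alpha\colon u\to v$ the degree $\deg\alpha+h(u)-h(v)$. Shifting does not change the degree of any cycle. The grading is a \emph{cut} if it takes values in $\{0,1\}$, and the arrows of degree $1$ are then called \emph{cut arrows}.
\end{defn}

\begin{thm}[{\cite[\S\S3--4]{HI2}}]
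\label{t:HI}
Let $(Q,W,\deg)$ be self-injective, with Nakayama permutation $\sigma$.
\begin{enumerate}[label=(\roman*)]
\item\label{HI-exact} For each vertex $k$, the following complex of projective $J$-modules is exact. Its outer maps are given by the arrows, and its middle map by the second derivatives of $W$.
\[P_k\longrightarrow\bigoplus_{\beta\colon k\to v}P_v\longrightarrow\bigoplus_{\alpha\colon u\to k}P_u\longrightarrow P_k.\]
\item\label{HI-cut} If $\deg$ is a cut, then the degree $0$ part $\Lambda=J_0$ is $2$-representation-finite. Its Gabriel quiver consists of the arrows of degree $0$, and the derivatives of $W$ by the cut arrows are a minimal set of relations. Moreover, $J$ is the $3$-preprojective algebra of $\Lambda$, meaning the tensor algebra of $\Ext^2_\Lambda(\mathrm{D}\Lambda,\Lambda)$, and $\sigma$ is the permutation from Definition~\ref{d:rf}.
\item\label{HI-mut} If the vertices of a $\sigma$-orbit are pairwise non-adjacent and lie on no $2$-cycles, then mutating once at each of them gives a self-injective quiver with potential, with the same Nakayama permutation.
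\end{enumerate}
\end{thm}

\begin{defn}[{\cite[\S6]{AO}}]
Let $k$ be a vertex lying on no $2$-cycle. The \emph{mutation} $\mu_k(Q,W,\deg)$ is the mutation of \cite{DWZ}, graded as follows. Each arrow $\alpha\colon u\to k$ is replaced by $\alpha^*\colon k\to u$, of degree $1-\deg\alpha$. Each arrow $\beta\colon k\to v$ is replaced by $\beta^*\colon v\to k$, of degree $-\deg\beta$. For each such pair there is a new arrow $u\to v$, of degree $\deg\alpha+\deg\beta$. The reduction step then deletes some $2$-cycles of degree $1$.
\end{defn}

A rigid quiver with potential has no $2$-cycles, and mutation preserves rigidity \cite[Cor.~6.11, Prop.~8.1]{DWZ}. So in the rigid case every sequence of mutations is defined, and the reduction step always deletes a maximal collection of $2$-cycles. The mutated graded quiver then depends only on the original graded quiver. Its calculation commutes with passing to a full subquiver containing $k$.

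\begin{thm}[{\cite[Thms.~1.4, 6.12]{AO}}]
\label{t:AO}
Let $(Q,W,\deg)$ be rigid and self-injective, with $\deg$ a cut, and put $\Lambda=J_0$. Let $(Q',W',\deg')$ be obtained from it by a sequence of mutations, and let $J'$ be its Jacobian algebra.
\begin{enumerate}[label=(\roman*)]
\item\label{AO-ct} There is an object $T=\bigoplus_{v\in Q_0}T_v$ of $\Db(\Lambda)$, with each $T_v$ indecomposable and $T_v=P_v$ whenever $v$ was not mutated, such that $\add\{\Se_2^nT:n\in\ZZ\}$ is a cluster-tilting subcategory. The space $\Hom(T_u,\Se_2^{-n}T_v)$ is identified, compatibly with composition, with the span in $J'$ of the paths $u\to v$ of degree $n$.
\item\label{AO-der} If $W'$ is self-injective and some shift of $\deg'$ is a cut, then the degree $0$ part of $J'$ for this cut is derived equivalent to $\Lambda$.
\end{enumerate}
\end{thm}

Shifts may be allowed in \ref{AO-der} because mutating twice at a vertex has the effect of shifting by $1$ at that vertex. In \ref{AO-ct}, shifting the grading corresponds to replacing each $T_v$ by some $\Se_2^nT_v$.

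\begin{eg}
\label{e:grid}
Fix $\ell\geq2$. Let $H$ be the path algebra of the quiver of type $\mathsf{A}_{2\ell-1}$ with vertices $1-\ell,\dotsc,\ell-1$ and all arrows pointing away from $0$. By Theorem~\ref{t:tensor}, the algebra $H\otimes H$ is $\ell$-homogeneous and $2$-representation-finite. Its $3$-preprojective algebra is the Jacobian algebra of the following graded quiver with potential $(Q^\ell,W^\ell,\deg)$; see \cite[\S5]{HI2}.

The vertices are the points $(i,j)\in\ZZ^2$ with $|i|,|j|<\ell$. Horizontal and vertical neighbours are joined by an arrow of degree $0$, pointing in the direction in which $|i|+|j|$ increases. Each unit square has a diagonal arrow of degree $1$, from its corner furthest from the origin to its nearest corner. The potential is the sum, over all unit squares, of the difference of the two triangles in the square. It is self-injective, with Nakayama permutation $(i,j)\mapsto(-i,-j)$. The arrows of degree $0$ form an acyclic quiver, so every cycle has positive degree.
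\end{eg}

\begin{prop}
\label{p:rigid}
The potential $W^\ell$ is rigid.
\end{prop}
\begin{proof}
Let $\Pi=\bigoplus_{n\geq0}\Pi_n$ be the preprojective algebra of $H$, graded as the tensor algebra of $\Ext^1_H(\mathrm{D}H,H)$. By the K\"unneth formula, $J_n=\Pi_n\otimes\Pi_n$, and hence
\[J_n/[J_0,J_n]\cong(\Pi_n/[H,\Pi_n])^{\otimes2}.\]
For $n=0$ this space is spanned by the vertex idempotents, so it suffices to show that $\Pi_n=[H,\Pi_n]$ for $n\geq1$.

In type $\mathsf{A}$, the preprojective relations say that the cycles of length $2$ at a vertex $i$ agree up to sign, and vanish if $i$ is an end of the diagram. Let $t_i$ be one of these cycles. Then the cycles of degree $n$ at $i$ are all equal to $\pm t_i^n$, so the $t_i^n$ span $\Pi_n/[H,\Pi_n]$. If $i$ and $j$ are joined by an arrow $\alpha$ of $H$, then $(\alpha\alpha^*)^n-(\alpha^*\alpha)^n\in[H,\Pi_n]$, so $t_i^n\equiv\pm t_j^n$. Moving to an end of the diagram shows that all of these classes are zero.
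\end{proof}

\section{Cuts}
\label{s:cuts}

By Theorem~\ref{t:HI}, mutation along orbits of the Nakayama permutation preserves self-injectivity. It need not preserve the existence of a cut, and in this section we give conditions under which it does.

\begin{defn}
A graded quiver with potential is \emph{balanced} if it is connected, rigid and self-injective, and its quiver has a degree-preserving automorphism $v\mapsto\bar v$, of order at most $2$, inducing the Nakayama permutation on vertices. The \emph{orbit mutation} $\mu_{(k)}$ is $\mu_k\mu_{\bar k}$ if $\bar k\neq k$, and $\mu_k$ otherwise.
\end{defn}

An arrow $k\to\bar k$ would form a $2$-cycle with its image under the automorphism, so $k$ and $\bar k$ are not adjacent. The two mutations of the graded quiver therefore commute, and the result is again symmetric. Together with Theorem~\ref{t:HI}\ref{HI-mut}, this shows that orbit mutations of a balanced quiver with potential are balanced. Note that $(Q^\ell,W^\ell,\deg)$ is balanced, by Proposition~\ref{p:rigid}.

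The main result of the section is the following.

\begin{thm}
\label{t:cuts}
Let $(Q,W,\deg)$ be balanced.
\begin{enumerate}[label=(\roman*)]
\item\label{cuts-exist} If no cycle has negative degree, then some shift of $\deg$ is a cut invariant under $v\mapsto\bar v$. For such a cut, $J_0$ is a homogeneous $2$-representation-finite algebra. Its quiver has an oriented cycle if and only if $Q$ has a cycle of degree $0$.
\item\label{cuts-step} If every cycle has positive degree, then for any vertex $k$, no cycle of $\mu_{(k)}(Q,W,\deg)$ has negative degree.
\end{enumerate}
\end{thm}

We first construct cuts, using the standard device of measuring distances from a base point.

\begin{lem}
\label{l:return}
Every arrow of a self-injective graded quiver with potential occurs in a term of the potential, and so lies on a cycle of degree $1$.
\end{lem}
\begin{proof}
Suppose $\beta\colon k\to v$ occurs in no term. In the complex of Theorem~\ref{t:HI}\ref{HI-exact}, the summand $P_v$ indexed by $\beta$ then lies in the kernel of the middle map. This contradicts exactness, since the image of the first map is contained in the radical.
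\end{proof}

\begin{lem}
\label{l:height}
Let $(Q,W,\deg)$ be balanced with no cycle of negative degree, and let $k\in Q_0$. For $v\in Q_0$, let $h(v)$ be the least degree of a path, possibly trivial, from $k$ or $\bar k$ to $v$. Then the shift of $\deg$ by $h$ is an invariant cut. If every cycle has positive degree, then no arrow of this cut starts at $k$ or $\bar k$.
\end{lem}
\begin{proof}
The quiver is strongly connected by Lemma~\ref{l:return} and has no negative cycles, so $h$ is well defined. Clearly $h(\bar v)=h(v)$. For $\alpha\colon u\to v$ we have $h(v)\leq h(u)+\deg\alpha$, so all shifted degrees are non-negative. They are at most $1$ by Lemma~\ref{l:return}.

A path $\gamma$ from $\bar k$ to $k$ can be followed by its image $\bar\gamma$ to give a cycle of twice its degree. Hence $h(k)=h(\bar k)=0$. It follows that each vertex $v$ is reached from $k$ or $\bar k$ by a path of shifted degree $0$, namely a path realising $h(v)$.

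Now suppose that $k\to v$ is a cut arrow. By Lemma~\ref{l:return}, there is a non-trivial path from $v$ to $k$ of shifted degree $0$. So there is a non-trivial path $\gamma$ of shifted degree $0$ from $k$ or $\bar k$ to $k$. Either $\gamma$, or $\gamma$ followed by $\bar\gamma$, is then a cycle of degree $0$. The same argument applies to $\bar k$.
\end{proof}

The next result is where we use the agreement of combinatorial and categorical mutation.

\begin{prop}
\label{p:two-term}
Let $(Q,W,\deg)$ be rigid and self-injective, with $\deg$ a cut. Let $S\subseteq Q_0$ be a set of vertices at which no cut arrow starts. Then no sequence of mutations at vertices of $S$ produces a cycle of negative degree.
\end{prop}
\begin{proof}
Let $\Lambda=J_0$ and $\UU=\add\{\Se_2^n\Lambda:n\in\ZZ\}$, and take $T$ as in Theorem~\ref{t:AO}\ref{AO-ct} for the given sequence. Write $\mathcal{V}\subseteq\UU$ for the additive closure of the objects $\Se_2^nP_u$ with $u\notin S$. Since these vertices were not mutated, $\Hom(T,\mathcal{V}[1])=0$.

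We claim that each $X=T_v$ is, up to a power of $\Se_2$, a complex of projective $\Lambda$-modules concentrated in degrees $-1$ and $0$. Since $\UU$ is cluster-tilting, there is a triangle
\[U_1\xrightarrow{\ \varphi\ }U_0\longrightarrow X\longrightarrow U_1[1]\]
with $U_0,U_1\in\UU$ and $\varphi$ in the radical. As $\Hom(X,\mathcal{V}[1])=0$, every map from $U_1$ to an object of $\mathcal{V}$ factors through $\varphi$. In particular, $U_1$ has no non-zero summand in $\mathcal{V}$.

Decompose $U_0$ and $U_1$ into objects of the form $\Se_2^nP_u$, so that $\varphi$ is a matrix of homogeneous elements of $J$. Write $\varphi=\varphi_0+\varphi_+$, where $\varphi_0$ contains the entries of degree $0$ and $\varphi_+$ those of positive degree. Each entry of $\varphi_+$ is a combination of paths that start in $S$ and contain a cut arrow. This arrow starts outside $S$. Splitting each path just before such an arrow gives a factorisation $\varphi_+=\psi\theta$, where $\theta\colon U_1\to V$ with $V\in\mathcal{V}$, and $\psi\colon V\to U_0$ lies in the radical. We may write $\theta=\theta'\varphi$, and then
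\[\varphi_0=(1-\psi\theta')\varphi.\]
The map $1-\psi\theta'$ is invertible, so $X$ is isomorphic to the cone of $\varphi_0$. But $\varphi_0$ is a direct sum of maps, each lying in a single subcategory $\add\Se_2^n\Lambda$. Since $X$ is indecomposable, the claim follows.

After shifting the grading, we may thus assume that $T$ is a complex of projectives in degrees $-1$ and $0$. For $n\geq1$, Serre duality gives
\[\Hom(T,\Se_2^nT)\cong\mathrm{D}\Hom(T,\Se_2^{1-n}T[2]).\]
Because $\Lambda$ has global dimension at most $2$, the functor $\Se_2^{-1}$ preserves the complexes with cohomology in non-positive degrees. Hence $\Se_2^{1-n}T[2]$ has cohomology in degrees at most $-2$, and receives no non-zero map from $T$. The mutated Jacobian algebra therefore vanishes in negative degrees. Its arrows are non-zero in it, so they all have non-negative degree, and hence so do all cycles.
\end{proof}

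\begin{proof}[Proof of Theorem~\ref{t:cuts}]
For \ref{cuts-exist}, an invariant cut exists by Lemma~\ref{l:height}, and $J_0$ is $2$-representation-finite by Theorem~\ref{t:HI}\ref{HI-cut}. A cycle has degree $0$ if and only if it contains no cut arrows, that is, if and only if it lies in the quiver of $J_0$.

It remains to check homogeneity. The Serre functor restricts to an autoequivalence of $\add\{\Se_2^nJ_0:n\in\ZZ\}$, commuting with $\Se_2$ and taking $P_v$ to $\Se_2^{1-\ell_v}P_{\bar v}$. It preserves irreducible maps in this category. So the number of arrows $u\to v$ of degree $n$ equals the number of arrows $\bar u\to\bar v$ of degree $n+\ell_v-\ell_u$. By invariance of the cut, it also equals the number of arrows $\bar u\to\bar v$ of degree $n$. Thus $\ell_u=\ell_v$ whenever $u$ and $v$ are adjacent, and $Q$ is connected.

For \ref{cuts-step}, shifting the grading before a mutation only changes the result by a shift. By Lemma~\ref{l:height}, we may therefore assume that $\deg$ is a cut with no cut arrow starting in $S=\{k,\bar k\}$. Now apply Proposition~\ref{p:two-term}.
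\end{proof}

\section{Oriented cycles}
\label{s:cycles}

By Theorem~\ref{t:cuts}, it is now enough to find some sequence of orbit mutations producing a cycle of degree at most $0$. This can be done inside a small subquiver. Let $\ell\geq3$, and name the central $5\times5$ block of vertices of $Q^\ell$ as follows, with $o$ at the origin.
\begin{equation}
\label{eq:grid}
\begin{matrix}
z&y&f&r&s\\
x&w&c&p&q\\
\bar b&\bar a&o&a&b\\
\bar q&\bar p&\bar c&\bar w&\bar x\\
\bar s&\bar r&\bar f&\bar y&\bar z
\end{matrix}
\end{equation}

\begin{prop}
\label{p:five}
Applying the orbit mutations at $q$, $s$, $r$, $c$ and $w$ to $(Q^\ell,W^\ell,\deg)$, in this order, produces a cycle of degree $0$.
\end{prop}
\begin{proof}
The full subquiver on $b,q,s,r,c,w,x$ and their images under $v\mapsto\bar v$ is a $14$-gon without chords. Half of it is shown in the first line below, where unlabelled arrows have degree $0$. The other half is the image of this one. We apply the first four orbit mutations, discarding the orbits of $q$, $r$ and $c$ from the subquiver once they have been mutated.
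\[
\begin{array}{ll}
&b\longrightarrow q\longrightarrow s\longleftarrow r\overset{1}{\longrightarrow}c\longrightarrow w\longrightarrow x\longleftarrow\bar b\\[2pt]
\text{after $\mu_{(q)}$:}&b\longrightarrow s\longleftarrow r\overset{1}{\longrightarrow}c\longrightarrow w\longrightarrow x\longleftarrow\bar b\\[2pt]
\text{after $\mu_{(s)}$:}&b\overset{1}{\longleftarrow}s\overset{1}{\longrightarrow}r\overset{1}{\longrightarrow}c\longrightarrow w\longrightarrow x\longleftarrow\bar b\\[2pt]
\text{after $\mu_{(r)}$:}&b\overset{1}{\longleftarrow}s\overset{2}{\longrightarrow}c\longrightarrow w\longrightarrow x\longleftarrow\bar b\\[2pt]
\text{after $\mu_{(c)}$:}&b\overset{1}{\longleftarrow}s\overset{2}{\longrightarrow}w\longrightarrow x\longleftarrow\bar b
\end{array}
\]
Finally, $\mu_{(w)}$ creates an arrow $w\to s$ of degree $-1$ and an arrow $x\to w$ of degree $0$. The resulting cycle
\begin{equation}
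\label{eq:cycle}
w\to s\to b\to\bar x\to\bar w\to\bar s\to\bar b\to x\to w
\end{equation}
has degree $2(-1+1+0+0)=0$.
\end{proof}

\begin{proof}[Proof of the first statement of the Main Theorem]
All orientations of $\mathsf{A}_{2\ell-1}$ give derived equivalent algebras, and tensor products preserve derived equivalence \cite{R}. So we may take $H$ as in Example~\ref{e:grid}.

Every cycle of $Q^\ell$ has positive degree. By Proposition~\ref{p:five}, there is a first step in the sequence of five orbit mutations after which this is no longer true. At that point no cycle has negative degree, by Theorem~\ref{t:cuts}\ref{cuts-step}, and so some cycle has degree $0$. Theorem~\ref{t:cuts}\ref{cuts-exist} then provides a homogeneous $2$-representation-finite algebra $\Lambda$ whose quiver has an oriented cycle. It is derived equivalent to $H\otimes H$ by Theorem~\ref{t:AO}\ref{AO-der}, and hence $\ell$-homogeneous by Remark~\ref{r:ell}.

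By Theorem~\ref{t:tensor}, the algebra $\Lambda\otimes H^{\otimes(d-2)}$ is $\ell$-homogeneous and $d$-representation-finite. It is derived equivalent to $H^{\otimes d}$, and its quiver contains that of $\Lambda$.
\end{proof}

\begin{rem}
For $d=2$ the bound $\ell\geq3$ is sharp. When $\ell=2$, the algebra $H\otimes H$ is derived equivalent to the category of coherent sheaves on a weighted projective line of type $(2,4,4)$ \cite{KLM}. Every algebra in this derived equivalence class is piecewise hereditary, and so has an acyclic quiver \cite{HRS}.
\end{rem}

\section{An explicit example}
\label{s:example}

From now on $\ell=3$, so that \eqref{eq:grid} lists all the vertices. We keep track of the potential through the five mutations. None of the quivers in this calculation has multiple arrows, so we write a path as the list of vertices it visits, in order. A cyclic word in parentheses denotes a cycle; thus $(oap)$ is $o\to a\to p\to o$.

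\begin{thm}
\label{t:example}
Let $\Lambda$ be the algebra whose quiver has the $25$ vertices \eqref{eq:grid} and the arrows
\[oa,\ aq,\ qr,\ or,\ rp,\ rf,\ rc,\ \bar ac,\ fy,\ cy,\ yz,\ cw,\ wz,\ ws,\ sb,\ b\bar x,\ xw,\]
subject to the relations
\begin{gather*}
oaqrp=orp,\qquad orc=o\bar ac,\qquad rfy=rcy,\qquad cyz=cwz,\\
qrf=0,\qquad xws=0,\qquad a\bar c\bar w=aqrcwsb\bar x\bar w,
\end{gather*}
where each arrow and relation is accompanied by its image under $v\mapsto\bar v$. Then $\Lambda$ is $3$-homogeneous and $2$-representation-finite, it is derived equivalent to $H\otimes H$, and its quiver contains the cycle \eqref{eq:cycle}.
\end{thm}

Each of the mutations we need is of the following simple kind.

\begin{lem}
\label{l:rule}
Let $k$ be a vertex through which each term of $W$ passes at most once. Suppose that whenever a path $ukv$ is closed up by an arrow $vu$, the triangle $(ukv)$ is a term of $W$, and $ukv$ occurs in no other term. Then, up to non-zero coefficients, the terms of the mutated potential are obtained as follows.
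\begin{enumerate}[label=(\roman*)]
\item For each path $ukv$ that is closed up by an arrow, delete the term $(ukv)$, and replace the arrow $vu$ by the path $vku$ in all other terms.
\item For each remaining path $ukv$, replace it by a new arrow $uv$ wherever it occurs, and add the term $(uvk)$.
\end{enumerate}
\end{lem}
\begin{proof}
Before reduction, the mutated potential has the form
\[\sum_i\gamma_i(\lambda_i\delta_i+\rho_i)+W'.\]
Here $i$ runs over the paths $ukv$ in (i), with composite arrow $\gamma_i=uv$, closing arrow $\delta_i=vu$, reversed path $\rho_i=vku$ and coefficient $\lambda_i\neq0$. The potential $W'$ incorporates the changes in (ii) and involves no $\gamma_i$. Substitute $\delta_i-\lambda_i^{-1}\rho_i$ for $\delta_i$. Any terms arising from $W'$ that still contain some $\delta_i$ can then be absorbed by a change of the variables $\gamma_i$. This splits off the trivial part $\sum_i\lambda_i\gamma_i\delta_i$, and leaves $W'$ with each $\delta_i$ replaced by $-\lambda_i^{-1}\rho_i$.
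\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
We list one term from each orbit under $v\mapsto\bar v$, omitting coefficients. By Lemma~\ref{l:return}, each list also determines the quiver. Let $\mathsf{V}$ stand for the six terms
\[(o\bar aw),\ (ocw),\ (\bar awx),\ (cwy),\ (wxz),\ (wyz).\]
Repeated use of Lemma~\ref{l:rule} gives the table below. The middle columns show the sources of the arrows into the mutated vertex and the targets of the arrows out of it. The hypotheses of the lemma can be read off at each step from the preceding row.
\[
\begin{array}{llll}
\toprule
&\text{in}&\text{out}&\text{terms of the potential}\\
\midrule
W^3&&&(oap),\ (ocp),\ (abq),\ (apq),\ (cpr),\ (cfr),\\
&&&(pqs),\ (prs),\ (ab\bar x),\ (cfy),\ \mathsf{V}\\[3pt]
\mu_{(q)}&b,p&a,s&(oaqp),\ (ocp),\ (cpr),\ (cfr),\ (prsq),\ (bsq),\ (aqb\bar x),\ (cfy),\ \mathsf{V}\\[3pt]
\mu_{(s)}&b,r&q&(oaqp),\ (ocp),\ (cpr),\ (cfr),\ (prq),\ (rqs),\ (aqsb\bar x),\ (cfy),\ \mathsf{V}\\[3pt]
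\mu_{(r)}&f,p,s&c,q&(oaqrp),\ (ocrp),\ (fqr),\ (scr),\ (aqrsb\bar x),\ (crfy),\ \mathsf{V}\\[3pt]
\mu_{(c)}&o,s,y&r,w&(oaqrp),\ (orp),\ (fqr),\ (rfy),\ (aqrcsb\bar x),\ (orc),\\
&&&(swc),\ (yrc),\ (o\bar awc),\ (\bar awx),\ (wxz),\ (wcyz)\\[3pt]
\mu_{(w)}&\bar a,s,z&c,x&(aqrcwsb\bar x\bar w),\ (sxw),\ (zcw),\ (cyz),\ (fqr),\ (rfy),\\
&&&(yrc),\ (\bar acw),\ (o\bar ac),\ (orc),\ (orp),\ (oaqrp)\\
\bottomrule
\end{array}
\]
Call the final result $(Q',W')$. Its arrows are those in the statement of the theorem, together with
\begin{equation}
\label{eq:cut}
po,\quad co,\quad fq,\quad yr,\quad zc,\quad sx,\quad w\bar a
\end{equation}
and their images. Each term of $W'$ contains exactly one of these additional arrows, so they are the cut arrows of an invariant cut.

In the order listed, the twelve terms of $W'$ contain the respective arrows
\[sb,\ sx,\ wz,\ yz,\ fq,\ fy,\ yr,\ w\bar a,\ \bar ac,\ co,\ or,\ oa.\]
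Each of these occurs once in its term, and not at all in the image of that term, in any later term, or in the image of a later term. This has two consequences. First, by rescaling arrows we can give the $24$ terms of $W'$ any non-zero coefficients we like. Second, these terms are linearly independent in the cycle space of the underlying graph of $Q'$. This space has dimension $48-25+1=24$, so they span it. The cut \eqref{eq:cut} and the grading obtained by mutation both give every term degree $1$, so they agree on the cycle space and differ by a shift.

For suitable signs of the coefficients, the derivatives of $W'$ by the cut arrows are exactly the stated relations, so that $\Lambda$ is the degree $0$ part of the Jacobian algebra. The result now follows from Theorems~\ref{t:cuts}\ref{cuts-exist} and \ref{t:AO}\ref{AO-der} and Remark~\ref{r:ell}.
\end{proof}

We can now complete the proof of the Main Theorem, by continuing to mutate away from the cycle.

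\begin{proof}[Proof of the second statement of the Main Theorem]
Grade $(Q',W')$ by the cut \eqref{eq:cut}, and let $S=\{o,a,\bar a,r,\bar r\}$. No cut arrow starts in $S$. The full subquiver on $S$ has one arrow from $o$ to each of the other four vertices, which we call leaves, and no other arrows. By a \emph{round} we mean $\mu_{(o)}$ followed by $\mu_{(a)}$ and $\mu_{(r)}$. Each vertex is a source of the subquiver on $S$ when it is mutated, and a round restores this subquiver.

After any number of rounds, no cycle has negative degree, by Proposition~\ref{p:two-term}. Every arrow of \eqref{eq:cycle} is incident with one of $s,b,x,\bar s,\bar b,\bar x$. These vertices are not adjacent to $S$, so the arrows at them are never altered, and \eqref{eq:cycle} remains a cycle of degree $0$. Arguing as before, after $n$ rounds we obtain a $3$-homogeneous $2$-representation-finite algebra $\Lambda_n$, derived equivalent to $H\otimes H$, whose quiver has an oriented cycle.

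For $v\in S$, let $m_v$ be the number of arrows $f\to v$ minus the number of arrows $v\to f$. Mutating at a source $k$ of $S$ changes the sign of $m_k$, and adds $\max(m_k,0)$ to $m_v$ for each neighbour $v\in S$ of $k$. Initially $m_r=-1$ and the other values are zero. After one round $m_r=1$, and after two rounds $m_r=-1$ and $m_o=1$, the other values being zero in both cases. So the following holds for $n=1$: after $n+1$ rounds,
\[m_o=n,\qquad -n\leq m_v\leq0\ \text{ for each leaf $v$},\qquad\sum_{v\text{ a leaf}}m_v=1-2n.\]
Assume it holds for $n$. Mutation at $o$ makes $m_o=-n$ and adds $n$ at each leaf, giving values in $[0,n]$ with sum $2n+1$. Mutation at the leaves changes the signs of these values and makes $m_o=n+1$. Thus the statement holds for all $n\geq1$.

By Theorem~\ref{t:HI}\ref{HI-cut}, the arrows of the mutated quiver correspond to the arrows and minimal relations of $\Lambda_n$. Their number is unbounded, and hence so is $\dim\Lambda_n$. The algebras $\Lambda_n\otimes H^{\otimes(d-2)}$ therefore fall into infinitely many isomorphism classes, and each has the required properties by Theorem~\ref{t:tensor}.
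\end{proof}

\begin{rem}
If $\operatorname{char}\KK\neq2$, there is a smaller example, in which a cycle is even non-zero in the algebra. The group $G=\ZZ/2$ acts on $\Lambda$ by $v\mapsto\bar v$, and the skew group algebra $\Lambda G$ again has global dimension $2$. The $2$-cluster-tilting subcategory $\add M$ of $\Lambda$ is unique \cite{IO}, and hence $G$-stable. Induction and restriction are exact and adjoint on both sides, and every $\Lambda G$-module is a summand of the module induced from its restriction. It follows that $M$ induces to a $2$-cluster-tilting module, so $\Lambda G$ is $2$-representation-finite.

This algebra has $14$ simple modules, one for each of the twelve free orbits of vertices and two for $o$. The only non-zero paths in $\Lambda$ from $w$ to $w$ or $\bar w$ are the trivial path and $wsb\bar x\bar w$. So $\Lambda G$ has an indecomposable projective module with endomorphism algebra $\KK[\varepsilon]/(\varepsilon^2)$.
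\end{rem}

\begin{rem}
The proof of Theorem~\ref{t:example} shows that any two cuts of $(Q',W')$ differ by a shift, so no arrow of \eqref{eq:cycle} belongs to any cut. Thus a self-injective quiver with potential can have a cut without having enough cuts in the sense of \cite{HI2}. In particular, the vertices of \eqref{eq:cycle} never become sources or sinks under iterated $2$-APR tilting, and no such tilt is ever performed at them.

Since we rely on rigid potentials, our method cannot produce a $2$-cycle in the quiver. We do not know whether a $d$-representation-finite algebra can have one.
\end{rem}

\end{document}
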